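\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Random entire functions]{Random entire functions with no simply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\it Abstract.} Let $f$ be an entire function whose Taylor coefficients are independent complex Gaussian variables, with any variances for which $f$ is transcendental and of finite order. We prove that, almost surely, $\lambda f$ has no simply connected wandering domains for almost every $\lambda\in\C$. Multiply connected ones can occur, but under a mild further condition there are no wandering domains at all, and the Fatou set consists of finitely many attracting basins. We also show that, almost surely, every Fatou component is bounded and the escaping set is connected. So the conclusions of the conjectures of Baker and Eremenko hold for almost all functions of finite order, however irregular their growth. The proof depends on a new deterministic criterion for the absence of wandering domains, which allows the set of singular values to be unbounded.

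\section{Introduction}

Let $f$ be a transcendental entire function with iterates $f^n$, $n\in\N$. We write $F(f)$ for the {\it Fatou set}, where the iterates form a normal family, $J(f)$ for the {\it Julia set}, which is its complement, and $I(f)$ for the {\it escaping set}, where $f^n\to\infty$. If $U$ is a component of $F(f)$, then $U_n$ denotes the component containing $f^n(U)$, and $U$ is a {\it wandering domain} if the $U_n$ are all distinct. The {\it singular values} of $f$ are its critical values and finite asymptotic values. The standard results that we use can be found in \cite{Berg}.

Baker \cite{B81} asked whether a function of order less than $1/2$ can have an unbounded Fatou component, and the assertion that it cannot is known as Baker's conjecture. Such a component would have to be wandering \cite{Z00} and simply connected \cite{B84}. Most partial results compare the maximum and minimum modulus,
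\[
M(r)=M(r,f)=\max_{|z|=r}|f(z)|\quad\mbox{and}\quad m(r)=m(r,f)=\min_{|z|=r}|f(z)|.
\]
The following criterion is due to Hinkkanen \cite{H} for order less than $1/2$. The form given here is due to Rippon and Stallard; see \cite[Theorem~1 and Section~1]{RS} and \cite{RS2}.

\begin{theoremA}
Let $f$ be a transcendental entire function. Suppose that there are constants $L>1$, $C>0$ and $0<\delta\le1$ such that, for each large $r$, some $t\in(r,r^L)$ satisfies
\[
\log m(t)\ge L\left(1-\frac{C}{(\log r)^{\delta}}\right)\log M(r).
\]
Then all components of $F(f)$ are bounded and $I(f)$ is connected.
\end{theoremA}

In \cite{RS}, and independently in \cite{HM}, Baker's conjecture was proved for functions with $\log\log M(r)<\log r/\log^k r$, where $\log^k$ is an iterated logarithm. It also holds under various regularity conditions on the growth (see \cite{RS}) and for real functions with only real zeros \cite{NRS}. On the other hand, \cite{RS} contains functions of order zero to which the minimum modulus method does not apply, and unbounded wandering domains occur for every order in $(1/2,1]$; see \cite{EGP}. The conjecture is recorded as open in \cite{BC,BR}. Eremenko's conjecture \cite{E}, that all components of $I(f)$ are unbounded, is false in general \cite{MRW}.

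Behind Baker's question lies a more basic one: which entire functions have simply connected wandering domains at all? Rational maps have none \cite{Su}, and nor do entire functions with finitely many singular values \cite{EL,GK}. Boundedness of the set of singular values is not enough \cite{Bi}, though it suffices under further hypotheses \cite{MR}. Recently it was shown that an orbit in a wandering domain cannot be bounded \cite{DPU,PRW,Y2}. For functions whose singular values form an unbounded set, and these include all functions of order less than $1/2$, wandering domains have to our knowledge been ruled out only in special families.

In this paper we answer both questions for almost all functions of finite order. Let $c_n\ge0$ be such that $\sum c_nz^n$ is a transcendental entire function of finite order, and put
\begin{equation}\label{model}
f(z)=\sum_{n=0}^\infty \xi_nc_nz^n,
\end{equation}
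where the $\xi_n$ are independent standard complex Gaussian variables. Almost surely $1/n\le|\xi_n|\le n$ for large $n$, so $f$ has the same order as $\sum c_nz^n$. Our main result is as follows.

\begin{theorem}\label{T1}
Let $f$ be given by \eqref{model}. Then, almost surely, the following hold.
\begin{itemize}
\item[(a)] For every $\lambda\ne0$, all components of $F(\lambda f)$ are bounded and $I(\lambda f)$ is connected.
\item[(b)] For Lebesgue almost every $\lambda\in\C$, the function $\lambda f$ has no simply connected wandering domains, and all but finitely many of its critical points lie in $I(\lambda f)$.
\end{itemize}
\end{theorem}

Finite order is the only assumption on the $c_n$. They may have arbitrary gaps, and the growth may be as slow or as irregular as we please.

{\it Remark.} Theorem~\ref{T1} does not settle Baker's conjecture, which concerns every function of small growth. It shows that, for each choice of the $c_n$, the exceptions have probability zero. Also, our proof of (b) needs the parameter $\lambda$, and does not give the conclusion for the particular value $\lambda=1$. If $\lambda$ is itself chosen at random, independently of $f$ and with a density, then all the conclusions hold almost surely.

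The words `simply connected' cannot be omitted from (b). In Section~6 we give coefficients for which there are almost surely multiply connected wandering domains, of the kind discovered by Baker \cite{B76}. These are excluded by a weak condition on
\[
\nu(s)=\frac{\sum nc_n^2e^{2ns}}{\sum c_n^2e^{2ns}},
\]
which is the expected number of zeros of $f$ in $\{|z|\le e^s\}$. We then obtain a complete description of the Fatou set.

\begin{theorem}\label{T2}
Let $f$ be given by \eqref{model}, where $c_n>0$ for all $n$ and
\begin{equation}\label{reg}
\frac{\nu(s+1)-\nu(s)}{\log s}\to\infty\;\mbox{ as } s\to\infty.
\end{equation}
Then, almost surely, for almost every $\lambda\in\C$ the function $\lambda f$ has no wandering domains, and $F(\lambda f)$ is the union of the basins of finitely many attracting cycles (possibly none).
\end{theorem}

By Laplace's method, \eqref{reg} holds for $c_n=(n!)^{-1/\rho}$, which gives any order $\rho>0$, and for $c_n=\exp(-n^p)$, $1<p<2$, which gives order zero.

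Part (b) of Theorem~\ref{T1} is deduced from the following deterministic result, proved in Section~2. We call a set {\it discrete} if it has no accumulation point in $\C$, and we put
\[
B(f)=\{z:|zf'(z)|<2|f(z)|\}.
\]
This is the set where $f$ fails to double lengths in the metric $|dz|/|z|$.

\begin{theorem}\label{T3}
Let $f$ be a transcendental entire function. Suppose that there is a discrete set $P$, with $f(P)\subset P$, which contains all but finitely many singular values of $f$, and that, for some $R>0$,
\begin{equation}\label{int}
\iint_{B(f)\cap\{|z|>R\}}\frac{dx\,dy}{\dist(z,P\cup\{0\})^2}<\infty .
\end{equation}
Then $f$ has no wandering domain $U$ for which all the $U_n$ are simply connected.
\end{theorem}

The proof uses the method of comparing hyperbolic areas along a wandering orbit, which was introduced by Ye \cite{Y1} and underlies \cite{DPU,PRW,Y2}. We combine it with an expansion argument like that of Eremenko and Lyubich \cite{EL}, and stop each orbit when it enters $B(f)$. This treats escaping and non-escaping domains together.

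To apply Theorem~\ref{T3} we have to control infinitely many critical orbits for all time. In Section~3 we do this by excluding parameters $\lambda$, using a count of itineraries in the spirit of McMullen \cite{Mc}. In Section~5 we show that a random function satisfies the hypotheses needed for this.

Part (a) of Theorem~\ref{T1} follows from Theorem~A and our last result, which is proved in Section~4. It reflects the principle, going back to Littlewood and Offord \cite{LO}, that a random entire function is large except very near its zeros.

\begin{theorem}\label{T4}
Let $f$ be given by \eqref{model}. Then, almost surely, for each $\lambda\neq0$ and each large $r$ there exists $t\in(r,r^2)$ such that
\[
\log m(t,\lambda f)\ge2\left(1-\frac{3}{(\log r)^{1/2}}\right)\log M(r,\lambda f).
\]
\end{theorem}

\section{Proof of Theorem~\ref{T3}}

For a hyperbolic domain $X\subset\C$, let $\varrho_X$ be the density of the hyperbolic metric of curvature $-1$, and let $\area_X$ be the corresponding area. We need two standard facts, whose short proofs we include.

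\begin{lemma}\label{conv}
Let $K_m$ be an increasing sequence of discrete sets, each with at least two points, and let $\Omega$ be a component of the complement of the closure of $\bigcup K_m$. Then $\varrho_{\C\setminus K_m}$ increases to $\varrho_\Omega$ on $\Omega$.
\end{lemma}

\begin{proof}
By the Schwarz lemma, the densities increase and are at most $\varrho_\Omega$. Fix $z\in\Omega$ and let $\pi_m$ be a universal covering of $\C\setminus K_m$ by the unit disc with $\pi_m(0)=z$. By Montel's theorem a subsequence converges to a function $\pi$, and $|\pi'(0)|=2/\lim\varrho_{\C\setminus K_m}(z)>0$. By Hurwitz's theorem $\pi$ omits $\bigcup K_m$. Since its image is open and connected, it lies in $\Omega$. Hence $|\pi'(0)|\le2/\varrho_\Omega(z)$, as required.
\end{proof}

\begin{lemma}\label{gain}
Let $X$ be the complement of a discrete set with at least two points, let $S$ be finite and put $X'=X\setminus S$. Then $\gamma=\area_{X'}-\area_X$, that is, the measure with density $\varrho_{X'}^2-\varrho_X^2$, is a positive measure on $X'$ of total mass at most $2\pi\,\#S$.
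\end{lemma}

\begin{proof}
The plane with $k\ge2$ punctures has hyperbolic area $2\pi(k-1)$, which gives the result if $\C\setminus X$ is finite. In general, exhaust $\C\setminus X$ by finite sets and apply Lemma~\ref{conv} and Fatou's lemma.
\end{proof}

{\it Proof of Theorem~\ref{T3}.}\;
Put $B=B(f)$ and let $S$ be the finite set of singular values outside $P$. Suppose that $U=U_0$ is a wandering domain with all $U_n$ simply connected. Replacing $U$ by a later $U_n$, we may assume that no $U_n$ meets $S\cup\{0\}$.

First we show that
\begin{equation}\label{visit}
\mbox{the orbit of each point of $\textstyle\bigcup U_n$ meets $B$ infinitely often.}
\end{equation}
Koebe's theorem gives $\varrho_{U_n}(w)\ge1/(2|w|)$. So, if $z\in U_n$, the Schwarz lemma gives
\[
\prod_{i=0}^{k-1}\left|\frac{f^i(z)f'(f^i(z))}{f^{i+1}(z)}\right|
=\left|\frac{z(f^k)'(z)}{f^k(z)}\right|\le2|z|\varrho_{U_n}(z),\quad\mbox{for } k\in\N.
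\]
If the whole orbit of $z$ avoided $B$, then the left-hand side would be at least $2^k$. Thus every orbit meets $B$, and \eqref{visit} follows.

Since $B$ is open, \eqref{int} shows that $P\cap B$ is bounded. A point of $P\cap U_n$ would have an infinite orbit in the discrete set $P$, so this orbit would tend to $\infty$, contrary to \eqref{visit}. Hence no $U_n$ meets $P$. The set $P\cup S$ is closed and contains all singular values, so $f:U_n\to U_{n+1}$ is a covering map. As $U_{n+1}$ is simply connected, this map is injective.

Since $U$ has infinite hyperbolic area, there is a compact set $D\subset U$ with $\area_U(D)>2\pi\,\#S$. Repelling periodic points are dense in $J(f)$. So, by Lemma~\ref{conv}, there is a finite union $K$ of repelling cycles, with at least two points, such that $X=\C\setminus(P\cup K)$ satisfies
\begin{equation}\label{big}
\area_X(D)>2\pi\,\#S.
\end{equation}
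We claim that
\begin{equation}\label{finite}
\area_X(B\cap X)<\infty.
\end{equation}
Indeed, $\varrho_X^2$ is integrable near each puncture, so bounded sets have finite area. For large $z$ we have
\[
\varrho_X(z)\le\frac{2}{\dist(z,P\cup K)}\le\frac{4}{\dist(z,P\cup\{0\})},
\]
and so \eqref{finite} follows from \eqref{int}.

Let $X'$ and $\gamma$ be as in Lemma~\ref{gain}. The map $f:f^{-1}(X')\to X'$ is a covering, and so a local isometry. Also $f^{-1}(X')\subset X$, because $P\cup K$ is forward invariant. Hence, for each Borel set $A\subset U_n$,
\begin{equation}\label{step}
\area_X(A)\le\area_{X'}(f(A))=\area_X(f(A))+\gamma(f(A)).
\end{equation}

Now fix $N\in\N$. For $n\ge N$, let $A_n$ be the set of $z\in D$ such that $n$ is the least integer satisfying $n\ge N$ and $f^n(z)\in B$. By \eqref{visit}, these sets partition $D$. Applying \eqref{step} $n$ times, we obtain
\[
\area_X(A_n)\le\area_X(f^n(A_n))+\sum_{i=1}^n\gamma(f^i(A_n)).
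\]
The sets $f^i(A_n)$ are pairwise disjoint, since the $U_i$ are disjoint and each $f^i$ is injective on $U$. Summing over $n$ therefore gives
\[
\area_X(D)\le\area_X\Big(B\cap\bigcup_{n\ge N}U_n\Big)+2\pi\,\#S.
\]
By \eqref{finite}, the first term on the right tends to $0$ as $N\to\infty$. This contradicts \eqref{big} and completes the proof of Theorem~\ref{T3}.

\section{Critical orbits in the family $\lambda f$}

From now on we work on the cylinder $\mathcal C=\C/2\pi i\Z$, with its Euclidean distance and its area $dA$. Where $f(e^\zeta)\ne0$, we put
\[
\Phi(\zeta)=\log f(e^\zeta)\in\mathcal C,\quad\mbox{so that}\quad \Phi'(\zeta)=\frac{zf'(z)}{f(z)},\quad z=e^\zeta.
\]
Replacing $f$ by $e^tf$ replaces $\Phi$ by $\Phi+t$. It does not change $\Phi'$, the critical points, or the set $B(f)$. We write $n(s)$ for the number of zeros of $zf'(z)$ in $\{|z|\le e^s\}$.

The next lemma is deterministic. It states that, if $\Phi$ is strongly expanding outside a small set, then for almost every $\lambda$ all the distant critical orbits avoid that set.

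\begin{lemma}\label{excl}
Let $f$ be a transcendental entire function such that $|f(c)|\ge|c|^3$ for all but finitely many critical points $c$. Let $\mathcal Q$ be a countable family of closed squares in $\mathcal C$, with union $G$, and let $\kappa_Q\in\C$, $Q\in\mathcal Q$, satisfy $4\le|\kappa_Q|\le1/\diam Q$. Suppose that
\begin{itemize}
\item[(i)] $\re\Phi(\zeta)\ge3\re\zeta-1$ and $|\Phi'(\zeta)-\kappa_Q|\le|\kappa_Q|/4$, for $\zeta\in Q\in\mathcal Q$;
\item[(ii)] $\theta(s)=\sup_{x\in\mathbb R}\sum|\kappa_Q|^{-2}\to0$ as $s\to\infty$, where the sum is over those $Q\in\mathcal Q$ that meet $\{\re\zeta\ge s\}$ and for which $\re\Phi(Q)$ meets $[x,x+1]$;
\item[(iii)] $\displaystyle\int_{\{\re\zeta>0\}\setminus G}n(\tfrac12\re\zeta)\,dA<\infty$.
\end{itemize}
Then, for almost every $\lambda\in\C$, all but finitely many critical points $c$ satisfy
\begin{equation}\label{orbit}
\log(\lambda f)^k(c)\in G\quad\mbox{and}\quad|(\lambda f)^k(c)|\ge|c|^{2^k},\quad\mbox{for all } k\in\N.
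\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider $\lambda=e^t$, where $t$ lies in a disc $T$ of diameter $1/2$. Choose $s_0\ge1+\sup_T|t|$ with $\theta(s_0)\le1/8$. Let $c$ be a critical point with $\log|c|\ge s_0$ and $|f(c)|\ge|c|^3$, and put
\[
\zeta_1(t)=\log f(c)+t,\qquad\zeta_{k+1}(t)=\Phi(\zeta_k(t))+t.
\]
Then $\re\zeta_1\ge2\log|c|$ and, by (i), $\re\zeta_{k+1}\ge2\re\zeta_k$ as long as $\zeta_1,\dots,\zeta_k\in G$. So, if \eqref{orbit} fails, then there are $k\ge0$ and squares $Q_1,\dots,Q_k\in\mathcal Q$ such that
\begin{equation}\label{itin}
\zeta_i(t)\in Q_i,\mbox{ for }1\le i\le k,\quad\mbox{and}\quad\zeta_{k+1}(t)\in E_c,
\end{equation}
where $E_c=\{\zeta\notin G:\re\zeta\ge2\log|c|\}$.

Fix $Q_1,\dots,Q_k$, write $\kappa_i=\kappa_{Q_i}$, and suppose that $t$ and $t'$ both satisfy \eqref{itin}. Let $d_i$ be the distance between $\zeta_i(t)$ and $\zeta_i(t')$, so that $d_1=|t-t'|$. By (i) and the convexity of $Q_i$, a branch of $\Phi$ on $Q_i$ multiplies distances by a factor between $\frac34|\kappa_i|$ and $\frac54|\kappa_i|$. Since $\frac54|\kappa_i|d_i+d_1<\pi$, nothing is lost on passing to the cylinder. Hence, by induction,
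\[
d_{i+1}\ge\tfrac34|\kappa_i|d_i-d_1\ge\tfrac12|\kappa_i|d_i\ge d_1.
\]
So $t\mapsto\zeta_{k+1}(t)$ multiplies distances by at least $\prod|\kappa_i|/2$ on the set where \eqref{itin} holds. For $k\geq1$, this set therefore has area at most
\begin{equation}\label{one}
\area\big(E_c\cap(\Phi(Q_k)+T)\big)\prod_{i=1}^k\frac4{|\kappa_i|^2}.
\end{equation}
For $k=0$, it has area at most $\area(E_c)$.

We sum \eqref{one} over all itineraries that occur. If $\zeta\in\Phi(Q_k)+T$, then $\re\Phi(Q_k)$ meets an interval of length $1$ determined by $\zeta$. Similarly, $\re\Phi(Q_i)$ meets an interval of length $1$ determined by $Q_{i+1}$, for $i<k$. All the $Q_i$ meet $\{\re\zeta\ge s_0\}$. Summing over $Q_1$, then $Q_2$, and so on, we obtain at most
\[
(4\theta(s_0))^k\area(E_c)\le2^{-k}\area(E_c).
\]
Thus \eqref{orbit} fails on a subset of $T$ of area at most $2\area(E_c)$. By (iii), we have $\sum_c\area(E_c)<\infty$, and the result follows from the Borel--Cantelli lemma.
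\end{proof}

\section{The minimum modulus and critical values of a random function}

In the rest of the paper $f$ is given by \eqref{model}. We put $g(\zeta)=f(e^\zeta)$ and
\[
\sigma(s)^2=\sum c_n^2e^{2ns},\qquad p_n(s)=\frac{c_n^2e^{2ns}}{\sigma(s)^2},\qquad v(s)=\sum(n-\nu(s))^2p_n(s).
\]
Thus $\nu(s)$ and $v(s)$ are the mean and variance of the distribution $(p_n(s))$, and
\begin{equation}\label{deriv}
(\log\sigma)'=\nu,\qquad\nu'=2v>0.
\end{equation}
Since $\sum c_nz^n$ is transcendental and of finite order,
\begin{equation}\label{order}
\nu(s)\to\infty,\quad\frac{\log\sigma(s)}s\to\infty\quad\mbox{and}\quad\log\nu(s)=O(s),\quad\mbox{as } s\to\infty.
\end{equation}
For each $\zeta$, the variable $g(\zeta)/\sigma(\re\zeta)$ is standard complex Gaussian, so
\begin{equation}\label{small}
\Pr\big(|g(\zeta)|\le\eta\,\sigma(\re\zeta)\big)\le\eta^2,\quad\mbox{for }\eta>0.
\end{equation}
The letter $C$ denotes constants which may vary from line to line. In statements that hold almost surely, $C$ and the meaning of `large' may depend on $f$.

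\begin{lemma}\label{upper}
Almost surely, for all $\zeta$ and $s=\re\zeta$,
\[
|g(\zeta)|+|g'(\zeta)|+|g''(\zeta)|\le C\sigma(s)(1+\nu(s+1))^4.
\]
\end{lemma}

\begin{proof}
We have $c_ne^{ns}\le\sigma(s)$ and, by \eqref{deriv},
\[
c_ne^{ns}\le\sigma(s+1)e^{-n}\le\sigma(s)e^{\nu(s+1)-n}.
\]
Almost surely $|\xi_n|\le C(n+1)$ for all $n$. So the left-hand side is at most $C\sigma(s)\sum(n+1)^3\min\{1,e^{\nu(s+1)-n}\}$, which gives the result.
\end{proof}

{\it Proof of Theorem~\ref{T4}.}\;
For $k\in\N$, put $a=k+\nu(k+1)$. By Lemma~\ref{upper}, almost surely $|g|$ and $|g'|$ are at most $a^5\sigma(k)$ on the circle $\re\zeta=k$, for large $k$. Choose $O(a^{13})$ points on this circle with spacing at most $a^{-13}$. By \eqref{small}, the probability that $|g|\le2a^{-8}\sigma(k)$ at one of them is $O(a^{-3})=O(k^{-3})$. So, almost surely,
\begin{equation}\label{mM}
a^{-8}\sigma(k)\le m(e^k,f)\le M(e^k,f)\le a^5\sigma(k),\quad\mbox{for large } k.
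\end{equation}

Now let $r$ be large and put $x=2\log r$. There is an integer $k\in(x-2\sqrt x,x)$ with $\nu(k+1)\le\nu(k-1)^2$. Otherwise $\log\nu(x+1)\ge2^{\sqrt x-2}$, contrary to \eqref{order}. Since $\nu(k-1)\le\log\sigma(k)$ and $k\le\log\sigma(k)$, this $k$ satisfies $a\le2(\log\sigma(k))^2$. Let $t=e^k\in(r,r^2)$, and write $M$ and $m$ for the maximum and minimum modulus of $\lambda f$. By \eqref{mM},
\[
\log m(t)\ge\log M(t)-C\log\log M(t)\ge(1-k^{-1/2})\log M(t).
\]
Also, $\log M(r)/\log r$ is increasing for large $r$, by convexity (see \cite[Lemma~2.2]{RS}), so
\[
\log M(t)\ge\frac k{\log r}\log M(r)\ge2(1-2x^{-1/2})\log M(r).
\]
These two inequalities prove Theorem~\ref{T4}.

\medskip
Next we estimate the number of critical points and the size of the critical values.

\begin{lemma}\label{crit}
(a) For large $s$, we have $\E\,n(s)\le2\nu(s+2)$.

(b) Almost surely, $|f(c)|\ge|c|^3$ for all but finitely many critical points $c$.
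\end{lemma}

\begin{proof}
{\it (a)} On $|z|=e^s$, the variable $zf'(z)$ is Gaussian with variance $\sigma_1(s)^2=\sum n^2c_n^2e^{2ns}$. By Jensen's formula, $n(s)$ is at most the increase in the circular mean of $\log|zf'(z)|$ between the radii $e^s$ and $e^{s+1}$. Hence
\[
\E\,n(s)\le\log\sigma_1(s+1)-\log\sigma_1(s).
\]
Now $\sigma_1(s+1)\le\sigma(s+2)$, and $\sigma_1(s)\ge\nu(s)\sigma(s)\geq\sigma(s)$ for large $s$. So (a) follows from \eqref{deriv}.

{\it (b)} By \eqref{order} and Lemma~\ref{upper}, there is a non-random constant $b$ such that, almost surely, for large $k\in\N$,
\[
\nu(\re\zeta)\le e^{bk}\quad\mbox{and}\quad|g''(\zeta)|\le e^{bk}\sigma(\re\zeta),\quad\mbox{for }k-1\le\re\zeta\le k+2.
\]
Put $\tau=e^{-(b+1)k}$. Suppose that $g'(\zeta_0)=0$ and $|g(\zeta_0)|<e^{3\re\zeta_0}$, where $k\le\re\zeta_0\le k+1$ and $k$ is large. On the disc $|\zeta-\zeta_0|<\tau$, the function $\sigma(\re\zeta)$ varies by a factor of at most $2$. So Taylor's formula and \eqref{order} show that, on this disc,
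\begin{equation}\label{pit}
|g(\zeta)|\le e^{3k+3}+\tau^2e^{bk}\sigma(\re\zeta)\le2\tau^2e^{bk}\sigma(\re\zeta).
\end{equation}
By \eqref{small}, the subset of $\{k-1\le\re\zeta\le k+2\}$ on which $|g|$ is at most the right-hand side of \eqref{pit} has expected area at most $24\pi\tau^4e^{2bk}$. The probability that its area is at least $\pi\tau^2$ is therefore at most $24e^{-2k}$. Now (b) follows from the Borel--Cantelli lemma.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

We construct the squares required in Lemma~\ref{excl}. Since $\nu$ may be almost constant over long ranges, and may then increase abruptly, we measure scales by the size of $\nu$ rather than by the radius.

Let $\epsilon=1/20$ and let $j_0$ be a large non-random integer. For $j\ge j_0$, define $s_j$ by $\nu(s_j)=2^j$, and put
\[
N=N_j=2^j,\qquad w_j=N^{-1-\epsilon},\qquad h_j=\frac{2\pi}{\lceil2\pi N^{1+4\epsilon}\rceil}.
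\]
We say that $\zeta$ has {\it generation} $j$ if $\re\zeta\in I_j=[s_j,s_{j+1})$. To avoid the abrupt increases of $\nu$, we discard the set
\[
W=\bigcup_{j\ge j_0}[s_{j+1}-w_j,\,s_{j+1}+w_j].
\]
For $\zeta$ of generation $j$, with $s=\re\zeta$, put
\[
\phi(u)=\frac{e^{-\nu(s)u}g(\zeta+u)}{\sigma(s)},\quad\mbox{so that}\quad\Phi'(\zeta+u)=\nu(s)+\frac{\phi'(u)}{\phi(u)},
\]
and let $\|\phi'\|^2$ be the mean value of $|\phi'|^2$ over the disc $|u|\le w_j$. We call $\zeta$ {\it good} if $s\notin W$ and
\begin{equation}\label{good}
|g(\zeta)|\ge e^{3s},\qquad|\Phi'(\zeta)|\ge N^{1-\epsilon},\qquad\|\phi'\|\le N^{1+\epsilon}|\phi(0)|.
\end{equation}
Divide $\mathcal C$ into a grid of closed squares of side $h_j$, and let $\mathcal Q_j$ consist of those squares that contain a good point of generation $j$. For each $Q\in\mathcal Q_j$, choose such a point $\zeta_Q$ and put $\kappa_Q=\Phi'(\zeta_Q)$. Let $\mathcal Q=\bigcup_{j\ge j_0}\mathcal Q_j$, and let $G$ be the union of these squares.

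\begin{lemma}\label{local}
If $j_0$ is large enough and $Q\in\mathcal Q_j$, then $4\le|\kappa_Q|\le1/\diam Q$, and the inequalities in Lemma~\ref{excl}(i) hold throughout the disc $|\zeta-\zeta_Q|\le10h_j$.
\end{lemma}

\begin{proof}
Let $\phi$ be the function associated with $\zeta_Q$, and put $K=N^{1+\epsilon}=1/w_j$. By \eqref{good}, the mean value inequality and Cauchy's estimate,
\[
|\phi'(u)|\le2K|\phi(0)|\quad\mbox{and}\quad|\phi''(u)|\le8K^2|\phi(0)|,\quad\mbox{for }|u|\le w_j/4.
\]
Since $Kh_j\le N^{-3\epsilon}$, we deduce that, for $|u|\le10h_j$,
\[
|\phi(u)|\ge\tfrac12|\phi(0)|,\qquad|\Phi'(\zeta_Q+u)|\le6K,\qquad|\Phi''(\zeta_Q+u)|\le32K^2.
\]
On this disc, therefore, $\Phi$ differs from $\Phi(\zeta_Q)$ by at most $60N^{-3\epsilon}$, and $\Phi'$ differs from $\kappa_Q$ by at most $320N^{1-2\epsilon}$. Since $N^{1-\epsilon}\le|\kappa_Q|\le6K$ and $\re\Phi(\zeta_Q)\ge3\re\zeta_Q$, the result follows.
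\end{proof}

Next we show that few points fail to be good. We use the distribution of $\Phi'(\zeta)$. The variables $\phi(0)$ and $\phi'(0)$ are jointly Gaussian, with variances $1$ and $v=v(s)$, and they are independent because $\sum(n-\nu(s))p_n(s)=0$. So their ratio $\phi'(0)/\phi(0)$ has density $v/(\pi(v+|y|^2)^2)$ at $y\in\C$. Hence
\begin{equation}\label{slow}
\Pr(|\Phi'(\zeta)|<K)\le\frac{16K^2v(s)}{\nu(s)^4},\quad\mbox{for }0<K\le\nu(s)/2.
\end{equation}
Note also that $\int_{-\infty}^{s_{j+1}}v(s)\,ds\le N$, by \eqref{deriv}.

\begin{lemma}\label{rare}
Almost surely, condition (iii) of Lemma~\ref{excl} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{crit}(a), we have $\E\,n(s_{j+1}-2)\le4N$. So, by Markov's inequality and the Borel--Cantelli lemma, almost surely $n(s_{j+1}-2)\le Cj^2N$ for all $j\geq j_0$. Hence
\begin{equation}\label{weight}
n(s/2)\le Cj^2N,\quad\mbox{for } s\le s_{j+1}+1.
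\end{equation}
The points with $\re\zeta\in W$ thus contribute at most $C\sum j^2N_jw_j<\infty$ to the integral in (iii). All good points lie in $G$. So it is enough to show that
\begin{equation}\label{goal}
\sum_jj^2N_j\,\E\area(Z_j)<\infty,
\end{equation}
where $Z_j$ is the set of $\zeta$ with $s=\re\zeta\in I_j\setminus W$ at which \eqref{good} fails.

The first inequality in \eqref{good} fails with probability at most $e^{6s}\sigma(s)^{-2}$. This contributes at most $C\int_{s_{j_0}}^\infty\nu(s)^2e^{6s}\sigma(s)^{-2}ds$ to \eqref{goal}, and the integral is finite by \eqref{order}.

By \eqref{slow}, the second fails with probability at most $16v(s)N^{-2-2\epsilon}$. This contributes at most $CN^{-1-2\epsilon}$ to $\E\area(Z_j)$.

For the third, put $V(s)=\E\|\phi'\|^2$ and $K=N^{1+\epsilon}$. We can write $\phi'=\phi(0)\chi+\psi$, where the function $\chi$ is not random and $\psi$ is independent of $\phi(0)$. Then $V(s)=\|\chi\|^2+\E\|\psi\|^2$. If $\|\chi\|\le K/2$, then $\|\phi'\|>K|\phi(0)|$ implies that $|\phi(0)|<2\|\psi\|/K$. So, by \eqref{small},
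\begin{equation}\label{third}
\Pr\big(\|\phi'\|>K|\phi(0)|\big)\le4V(s)N^{-2-2\epsilon}.
\end{equation}
If $\|\chi\|>K/2$, then \eqref{third} is trivial. To estimate $V$, let $|u|\le w_j$ and $x=\re u$. Then
\begin{align*}
\E|\phi'(u)|^2&=\sum(n-\nu(s))^2p_n(s)e^{2(n-\nu(s))x}\\
&=\frac{\sigma(s+x)^2}{\sigma(s)^2e^{2\nu(s)x}}\Big(v(s+x)+(\nu(s+x)-\nu(s))^2\Big).
\end{align*}
Since $s\notin W$, we have $s+w_j<s_{j+1}$, so $0\le\nu\le2N$ on $(-\infty,s+w_j]$. The first factor is therefore at most $\exp(4Nw_j)\le e^4$, and the second is at most
\[
v(s+x)+2N\big(\nu(s+w_j)-\nu(s-w_j)\big).
\]
The integral of this expression over $s\in I_j\setminus W$ is at most $N+8N^2w_j\le9N$. Averaging over $u$, we obtain $\int_{I_j\setminus W}V(s)\,ds\le CN$. So, by \eqref{third}, the third inequality also contributes at most $CN^{-1-2\epsilon}$ to $\E\area(Z_j)$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{transfer}
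Almost surely, condition (ii) of Lemma~\ref{excl} holds.
\end{lemma}

\begin{proof}
Put $\delta=w_j/2$, $s'=s_{j+1}-\delta$ and
\[
Y_j=\frac1{2\pi}\int_0^{2\pi}\log^+\left|\frac{g(s_{j+1}+i\alpha)}{g(s'+i\alpha)}\right|d\alpha.
\]
Then $\E Y_j\le2N\delta+2\,\E\big|\log|\xi_0|\big|\le C$. So, almost surely, $Y_j\le j^2$ for large $j$.

Let $n(s',w)$ be the number of solutions of $f(z)=w$ in $\{|z|\le e^{s'}\}$. By Jensen's formula, $\delta\,n(s',w)$ is at most the increase in the circular mean of $\log|f-w|$ between the radii $e^{s'}$ and $e^{s_{j+1}}$. The mean of $\log|f-w|$ over the circle $|w|=e^y$ is $\max\{\log|f|,y\}$. Hence
\[
\frac1{2\pi}\int_0^{2\pi}n(s',e^{y+i\beta})\,d\beta\le\frac{Y_j}\delta,\quad\mbox{for all } y\in\mathbb R.
\]
By the change of variables formula, the integral of $|\Phi'|^2$ over the set
\[
\{\zeta:\re\zeta\le s',\ x-2\le\re\Phi(\zeta)\le x+3\}
\]
is at most $10\pi Y_j/\delta$, for every $x$. By Lemma~\ref{local}, this set contains each $Q\in\mathcal Q_j$ for which $\re\Phi(Q)$ meets $[x,x+1]$, and the integral of $|\Phi'|^2$ over $Q$ is at least $\frac12|\kappa_Q|^2h_j^2$. Summing over these squares, and using $|\kappa_Q|\ge N^{1-\epsilon}$, we find that, for large $j$,
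\[
\sum|\kappa_Q|^{-2}\le N^{-4+4\epsilon}\sum|\kappa_Q|^2\le\frac{Cj^2N^{-4+4\epsilon}}{w_jh_j^2}\le Cj^2N^{-1+13\epsilon}.
\]
This bound is independent of $x$ and summable over $j$. The squares in $\mathcal Q_j$ lie in $\{\re\zeta\le s_{j+1}\}$, so (ii) follows.
\end{proof}

The last lemma will give \eqref{int}.

\begin{lemma}\label{Bsmall}
Let $B_j$ be the set of points of generation $j$ at which $|\Phi'|<2$. Then $\dist(B_j,G)\ge h_j$ and, almost surely,
\[
\sum_jh_j^{-2}\area(B_j)<\infty.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in B_j$ and $Q\in\mathcal Q_i$. If $i\le j$, then $|\zeta-\zeta_Q|>10h_i$ by Lemma~\ref{local}, so $\dist(\zeta,Q)\ge8h_i\ge h_j$. If $i>j$, then $\re\zeta_Q>s_{j+1}+w_j$, because $\re\zeta_Q\notin W$. So $\dist(\zeta,Q)\ge w_j-2h_j\ge h_j$.

By \eqref{slow} with $K=2$, we have $\E\area(B_j)\le CN^{-3}$. Since $h_j^{-2}\le4N^{2+8\epsilon}$, the sum has finite expectation.
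\end{proof}

{\it Proof of Theorem~\ref{T1}.}\;
Fix a function $f$ for which the conclusions of Theorem~\ref{T4} and of Lemmas~\ref{crit}(b), \ref{rare}, \ref{transfer} and~\ref{Bsmall} hold. Part (a) follows from Theorem~\ref{T4} and Theorem~A. Also, $m(r,f)$ is unbounded, so $f$ has no finite asymptotic values.

All the hypotheses of Lemma~\ref{excl} are satisfied. Let $\lambda\ne0$ be any parameter for which its conclusion holds. Let $P$ be the set of points $(\lambda f)^k(c)$, where $k\in\N$ and $c$ is a critical point with $|c|\ge2$ that satisfies \eqref{orbit}. These critical points lie in $I(\lambda f)$. The set $P$ is forward invariant, it is discrete by \eqref{orbit}, and it contains all but finitely many singular values of $\lambda f$.

If $z=e^\zeta\in B(\lambda f)$ and $\zeta$ has generation $j$, then $\zeta\in B_j$. Since $\log P\subset G$, Lemma~\ref{Bsmall} gives $\dist(z,P\cup\{0\})\ge\frac12h_j|z|$. So, with $R=\exp s_{j_0}$, the integral in \eqref{int} is at most $4\sum h_j^{-2}\area(B_j)$, which is finite. By Theorem~\ref{T3}, there is no wandering domain $U$ for which all the $U_n$ are simply connected.

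It remains to note that if $U$ is simply connected, then so is $U_1$. By (a), the map $\lambda f:U\to U_1$ is proper. So a Jordan curve $\Gamma\subset U_1$ that avoids the critical values is covered by a Jordan curve in $U$. The inside of the latter curve lies in $U$ and, by the argument principle, its image contains the inside of $\Gamma$. Thus $U_1$ is simply connected. This completes the proof of Theorem~\ref{T1}.

\section{A regularity condition and an example}

{\it Proof of Theorem~\ref{T2}.}\;
We first exclude multiply connected Fatou components. Let $\mu(s)$ be the mean of $\log|f|$ over $|z|=e^s$. By Jensen's inequality,
\[
\E\exp|\mu(s)-\log\sigma(s)|\le\E\max\{|\xi_0|,1/|\xi_0|\}<\infty.
\]
So, almost surely, $|\mu(k)-\log\sigma(k)|\le2\log k$ for large $k\in\N$. On the other hand,
\[
\log\sigma(k+2)-2\log\sigma(k+1)+\log\sigma(k)=\int_k^{k+1}(\nu(s+1)-\nu(s))\,ds.
\]
It follows from \eqref{reg} that $\mu$ is not affine on $[k,k+2]$ for large $k$. Hence $f$ has a zero in $\{e^k<|z|<e^{k+2}\}$.

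Suppose that $U$ is a multiply connected Fatou component of $\lambda f$. Then $U$ is wandering \cite{B84} and, by a theorem of Zheng \cite{Z06}, $U_n$ contains an annulus $\{r_n<|z|<R_n\}$ for large $n$, where $r_n\to\infty$ and $R_n/r_n\to\infty$. So $U_n$ contains a zero of $f$, and $0\in U_{n+1}$, for all large $n$. This is impossible. Together with Theorem~\ref{T1}(b), this shows that almost surely $\lambda f$ has no wandering domains for almost every $\lambda$.

Next we exclude indifferent cycles. Fix $\lambda\ne0$ and $n\in\N$, and condition on the $\xi_m$ with $m\ge2n$. The first $2n$ coefficients of $h=\lambda f$ form a vector $b\in\C^{2n}$, whose distribution has a density. Consider the map
\[
(b,z)\mapsto\big(h^n(z)-z,\ (h^n)'(z)\big)
\]
at a point where $z$ has exact period $n$ and $|(h^n)'(z)|=1$. By Hermite interpolation, varying $b$ changes the values of $h$ and $h'$ at the points of the cycle independently. Changing $h'(z)$ alone affects only the second coordinate, and changing the value of $h$ at $h^{n-1}(z)$ affects the first. So the map is a submersion there. Such points $(b,z)$ therefore lie in a real submanifold of dimension $4n-1$, whose projection to $\C^{2n}$ has measure zero. By Fubini's theorem, almost surely $\lambda f$ has no indifferent cycles for almost every $\lambda$.

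For such $f$ and $\lambda$ there are no parabolic basins or Siegel discs. There are no Baker domains, since these are unbounded. By the classification of periodic components, $F(\lambda f)$ is a union of attracting basins. Each attracting cycle attracts a singular value \cite[Theorem~7]{Berg}, and only finitely many singular values fail to escape. This completes the proof of Theorem~\ref{T2}.

\medskip
Finally, we show that multiply connected wandering domains cannot be excluded in Theorem~\ref{T1}. Let $c_0=c_1=1$ and $c_n=\exp(-(n-2)!)$ for $n\ge2$, so that $f$ has order zero. Consider the annuli
\[
A_m=\left\{z:\frac14+\frac2m<\frac{\log|z|}{(m-1)!}<\frac34\right\}.
\]
For large $m$ and $z\in A_m$, the ratio $c_{n+1}|z|/c_n$ is at least $\exp((m-1)!/8)$ if $n<m$, and at most $\exp(-(n-1)!/8)$ if $n\ge m$. Almost surely $1/n\le|\xi_n|\le n$ for large $n$, so the $m$th term of the series dominates on $A_m$. Hence, for each $\lambda\ne0$,
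\[
\frac{\log|\lambda f(z)|}{m!}=\frac{\log|z|}{(m-1)!}-\frac1{m(m-1)}+O\left(\frac{\log m}{m!}\right),\quad\mbox{for } z\in A_m.
\]
It follows that $\lambda f(A_m)\subset A_{m+1}$ for large $m$, so these annuli lie in $F(\lambda f)$. For large $m$ they surround points of $J(\lambda f)$. Thus, almost surely, $\lambda f$ has a multiply connected wandering domain for every $\lambda\ne0$.

\end{document}
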